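\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\BZ}{B\Z/p}
\newcommand{\CW}{\mathbf{CW}_{B\Z/p}}
\newcommand{\OA}{\mathcal O_A(G)}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\map}{map}

\title[Orbit spaces and cellular structure]
{Orbit spaces and the cellular structure of classifying spaces of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Flores and Foote that describes the
$\BZ$-cellularization of the classifying space of a finite group. A transfer
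argument on an orbit space replaces the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Cellularization, in the sense of Dror Farjoun \cite{Far95} and Chach\'olski
\cite{Cha96}, approximates a pointed space by one assembled from copies of a
fixed space through pointed homotopy colimits. When the fixed space is $\BZ$,
the approximation $\CW X\to X$ retains the part of $X$ that is seen by
$\map_*(\BZ,X)$.

For the classifying space of a finite group $G$, the answer is governed by one
subgroup of a Sylow $p$-subgroup $S$. This is the smallest strongly closed
subgroup $A=\mathfrak A_1(S)$ that contains the elements of order $p$ in $S$.
Let $\OA$ be the largest normal subgroup of $G$ having a Sylow $p$-subgroup
inside $A$, and use bars for images in $G/\OA$. Our purpose is to give a direct
proof of the following two theorems, which are the main results of Flores and
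Foote \cite{FF11}. They appear below as Theorems \ref{thm:A} and~\ref{thm:B}.

\begin{thmA}
For every finite group $G$ there is a fibration sequence
$$
\CW(BG^\wedge_p)\longrightarrow BG^\wedge_p\longrightarrow
B\bigl(N_{\ov G}(\ov A)/\ov A\bigr)^\wedge_p ,
$$
and its base is homotopy equivalent to $B(N_G(A)/A)^\wedge_p$.
\end{thmA}

In \cite{FF11} it is assumed that $A\ne S$ and that $G$ is generated by
elements of order $p$. Removing the generation hypothesis is posed as a problem
at the end of that paper, and our argument does not need it.

\begin{thmB}
Suppose that the finite group $G$ is generated by elements of order $p$.
\begin{itemize}
\item[(1)] If $G=S$, then $BG$ is $\BZ$-cellular.
\item[(2)] If $A=S$, then $\CW BG$ is the homotopy fiber of the completion map
$BG\to\prod_{q\ne p}BG^\wedge_q$.
\item[(3)] If $A\ne S$, then $\CW BG$ is the homotopy fiber of a map
$$
BG\longrightarrow B\bigl(N_{\ov G}(\ov A)/\ov A\bigr)^\wedge_p\times
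\prod_{q\ne p}BG^\wedge_q ,
$$
whose components are the map of Theorem A and the completions.
\end{itemize}
\end{thmB}

This determines $\CW BG$ for all finite $G$. Indeed, $\map_*(\BZ,BG)$ is
equivalent to the set $\mathrm{Hom}(\Z/p,G)$, which does not change when $G$ is
replaced by the subgroup generated by its elements of order $p$.

The main difficulty is to produce a map from $BG$ to the proposed base, since
$N_G(A)$ need not control fusion in $G$. Flores and Foote pass to $\ov G$ and
use the fact that $N_{\ov G}(\ov A)$ controls fusion there. That fact comes from
the description of all finite groups with a strongly closed subgroup
\cite{Foo97,FF09}, which for odd $p$ rests on the classification of finite
simple groups.

We use no result on control of fusion. Instead we consider the maps
$$
BG\xrightarrow{\ u\ }Y\xleftarrow{\ j\ }B(N_G(A)/A),
$$
where $Y$ is the orbit space of $G$ acting on the simplicial set with
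$n$-simplices $(G/A)^{n+1}$. The map $u$ collapses classifying spaces of
subgroups of $A$, and this gives it the universal property of Chach\'olski's
fibration. The map $j$ is a mod $p$ homology equivalence because, by a count of
cosets, it commutes with the transfer. Under the hypothesis of Theorem B, the
fiber of $u$ is exactly $\CW BG$.

Section 2 reviews earlier work and states the general results that we quote.
Section 3 introduces the orbit spaces and studies maps out of them. The theorems
are proved in Section 4, and Section 5 contains examples.

\subsection{Definitions}

A subgroup $R\le S$ is \emph{strongly closed} if $S\cap gRg^{-1}\le R$ for all
$g\in G$. Intersections of such subgroups are strongly closed, so $A$ is well
defined.

We write $\map(X,Z)_0$ for the component of the constant maps. A connected
pointed space $Z$ is \emph{$\Sigma\BZ$-null} if $\map_*(\Sigma\BZ,Z)$ is
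contractible. Equivalently, $\map_*(\BZ,Z)_0$ is contractible, or again
$Z\to\map(\BZ,Z)_0$ is an equivalence. The associated nullification functor is
$\mathbf P_{\Sigma\BZ}$.

A map $X\to Z$ \emph{kills $\BZ$} if its composite with every map $\BZ\to X$ is
null-homotopic. Base points are irrelevant here, since a pointed map that is
freely null-homotopic is also null-homotopic as a pointed map. We call a pointed
map $v\colon X\to W$ of connected spaces \emph{universal} if, for every
connected $\Sigma\BZ$-null space $Z$, the map
$$
v^*\colon\map_*(W,Z)\longrightarrow\map_*(X,Z)
$$
is an equivalence onto the union of the components of the maps that kill $\BZ$.

\subsection{Notation}

We put $N=N_G(A)$ and $\Gamma=N_{\ov G}(\ov A)/\ov A$. Note that $S\le N$, by
strong closure. The Bousfield--Kan completion of $X$ at a prime $q$ is
$X^\wedge_q$. Simplicial sets are identified with their realizations, and
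equivalence means weak homotopy equivalence.

\section{Previous results}

The study of $\CW BG$ began with Dror Farjoun's computation for cyclic
$p$-groups \cite[3.C]{Far95}, and Flores \cite{Flo07} treated all finite
$p$-groups. Flores and Scherer \cite{FS07} brought in the subgroup $A$. For
groups generated by elements of order $p$, they settled the case $A=S$ and the
case in which $N_G(S)$ controls fusion.

The closest later work is that of Carri\'on Santiago, Castellana and
Gavira-Romero \cite{CCG} on saturated fusion systems. Using Notbohm's kernel of
a map \cite{Not94} and the mod $p$ acyclicity of an orbit category, they decide
when the classifying space is cellular. They also identify the cellularization
when the strongly closed subgroup is normal in the fusion system, and for a
family of exotic examples. We know of no earlier proof of the general case that
avoids the classification.

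Like these papers, we start from the following theorem.

\begin{theorem}[{\cite[20.3]{Cha96}}]\label{thm:cha}
Let $X$ be a connected pointed space, and let $C$ be the homotopy cofiber of the
evaluation map $\bigvee_{[\BZ,X]_*}\BZ\to X$. Then $\CW X$ is the homotopy fiber
of $X\to\mathbf P_{\Sigma\BZ}C$.
\end{theorem}

\begin{corollary}\label{cor:rec}
If $v\colon X\to W$ is universal and $W$ is $\Sigma\BZ$-null, then $\CW X$ is
the homotopy fiber of $v$.
\end{corollary}

\begin{proof}
Put $P=\mathbf P_{\Sigma\BZ}C$, and let $Z$ be connected and $\Sigma\BZ$-null.
Then $\map_*(P,Z)\simeq\map_*(C,Z)$ is the homotopy fiber of
$$
\map_*(X,Z)\longrightarrow\prod\map_*(\BZ,Z)
$$
over the constant map, whose component is contractible. Hence $X\to P$ is
universal. Thus $P$ and $W$ corepresent the same functor on the pointed homotopy
category of connected $\Sigma\BZ$-null spaces, and so they are equivalent under
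$X$.
\end{proof}

The other results we need are standard facts about completion. For (1)--(3) see
\cite[Chapters I, II, VI and VII]{BK72}, together with Serre's theory of classes.
Part (4) comes from the work of Miller and Lannes; see
\cite[Proposition 2.1]{BLO03a} and \cite[Theorem 4.4]{BLO03b}.

\begin{proposition}\label{prop:std}
Let $H$ be a finite group and $q$ a prime.
\begin{enumerate}
\item A mod $q$ homology equivalence induces an equivalence on $q$-completions,
and a bijection on homotopy classes of maps into any $q$-complete space. If $X$
is connected with $\pi_1X$ finite, then $X\to X^\wedge_q$ is a mod $q$ homology
equivalence and $X^\wedge_q$ is $q$-complete.
\item The homotopy groups of $BH^\wedge_q$ are finite $q$-groups. A connected
space with this property is $q$-complete, and its reduced integral homology
groups are finite $q$-groups.
\item A simply connected space with finite reduced homology groups is the
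product of its completions at all primes. The homotopy groups of the factor at
$q$ are finite $q$-groups.
\item The space $BH^\wedge_p$ is $\Sigma\BZ$-null, and every map
$\BZ\to BH^\wedge_p$ is freely homotopic to one induced by a homomorphism
$\Z/p\to H$.
\end{enumerate}
\end{proposition}

\section{Maps from orbit spaces and Zabrodsky's lemma}

For a nonempty set $U$, let $E(U)$ be the contractible simplicial set whose
$n$-simplices are the elements of $U^{n+1}$. For a subgroup $K$ of a finite group
$H$, define
$$
B(H;K)=E(H/K)/H .
$$
This is the orbit space of the classifying space for the family of subgroups
conjugate into $K$. We have $B(H;1)=BH$, and $B(H;K)=B(H/K)$ when $K$ is normal.
The projection $H\to H/K$ induces a map
$$
u\colon BH\longrightarrow B(H;K)
$$
which is constant on $BK$. It is onto on fundamental groups, because both spaces
have one vertex and $u$ is onto on edges.

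The map $E(H)\to E(H)\times E(H/K)$ is an equivalence of free $H$-spaces. It
identifies $u$ with the projection from the Borel construction of $E(H/K)$ to
its orbit space. So, up to equivalence, $u$ is the realization of a map of
simplicial spaces given in degree $n$ by
\begin{equation}\label{eq:levels}
\coprod_{[x]\in B(H;K)_n}BH_x\longrightarrow B(H;K)_n .
\end{equation}
Here each stabilizer $H_x$ is conjugate to a subgroup of $K$, and each $BH_x$
goes to a point. In particular, if $K$ is a $p$-group, then $u$ is a homology
isomorphism for every local system of $\Z[1/p]$-modules on $B(H;K)$. Flores
\cite{Flo05} used the same comparison of Borel construction and orbit space to
study nullifications of classifying spaces of infinite groups.

When $K$ is normal, the next lemma is a case of Zabrodsky's lemma in the form
given by Dwyer \cite[Proposition 3.5]{Dwy96}. Normality turns out to be
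unnecessary.

\begin{lemma}\label{lem:zab}
Let $K$ be a $p$-subgroup of a finite group $H$, and let $Z$ be connected and
$\Sigma\BZ$-null. Then
$$
u^*\colon\map(B(H;K),Z)\longrightarrow\map(BH,Z)
$$
is an equivalence onto the union of the components of the maps that are
null-homotopic on $BK$. The same holds for pointed mapping spaces.
\end{lemma}

\begin{proof}
We use induction on $|K|$. First, $Z\to\map(BQ,Z)_0$ is an equivalence for every
$Q\le K$. If $|Q|\le p$, this is the hypothesis on $Z$. Otherwise choose a normal
subgroup $R$ of order $p$ in $Q$. Induction, applied to the pairs $(Q/R,Q/R)$ and
$(Q,R)$, gives
$$
Z\simeq\map(B(Q/R),Z)_0\simeq\map(BQ,Z)_0 .
$$

Consequently $\map(-,Z)$ turns \eqref{eq:levels} into an equivalence onto the
components of the maps that are null-homotopic on every $BH_x$. Now take the
homotopy limit over $n$. A homotopy limit of inclusions of components is an
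inclusion of components, and its image consists of the points that project to
the chosen components in every degree. So the image of $u^*$ consists of the maps
that are null-homotopic on all the $BH_x$, that is, on $BK$. The pointed
statement follows by taking fibers of the evaluation maps to $Z$.
\end{proof}

The second lemma explains the role of $A$. It is known from the theory of kernels
\cite{Not94,CCG}; compare also \cite[Lemma 4.1]{FF11}. We include a short proof.

\begin{lemma}\label{lem:ker}
Let $Z$ be connected and $\Sigma\BZ$-null. A map $f\colon BG\to Z$ kills $\BZ$ if
and only if it is null-homotopic on $BA$.
\end{lemma}

\begin{proof}
Call a $p$-subgroup $Q\le G$ \emph{null} if $f$ is null-homotopic on $BQ$.
Subgroups and conjugates of null subgroups are null, and $f$ kills $\BZ$ exactly
when all subgroups of order $p$ are null. These are all conjugate into $A$, which
proves the ``if'' part.

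Suppose that $Q$ and $R$ are null and that $R$ normalizes $Q$. By
Lemma~\ref{lem:zab}, the restriction of $f$ to $B(QR)$ factors through a map
$f'\colon B(QR/Q)\to Z$. The homomorphism $R\to QR/Q$ is onto, so by the same
lemma $[B(QR/Q),Z]\to[BR,Z]$ is injective. Hence $f'$ is null-homotopic and $QR$
is null.

Choose a null subgroup $K\le S$ of largest order, and put $T=N_S(K)$. By the last
paragraph, $K$ contains every null subgroup of $T$. Therefore $N_S(T)$ normalizes
$K$, so $N_S(T)=T$. As $S$ is a $p$-group, this forces $T=S$. Thus $K$ contains
every null subgroup of $S$. In particular it contains $S\cap gKg^{-1}$ for all
$g\in G$, so it is strongly closed. If $f$ kills $\BZ$, then $K$ also contains
the elements of order $p$ in $S$, and so $A\le K$.
\end{proof}

From now on we write $Y=B(G;A)$. The two lemmas together give the following.

\begin{corollary}\label{cor:univ}
The map $u\colon BG\to Y$ is universal.\qed
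\end{corollary}

\section{The cellularization of $BG$ and of its completion}

It remains to identify $Y$. The next proposition is the step that replaces the
classification. Its tools are the classical transfer for orbit spaces
\cite[Chapter III]{Bre72} and the count of fixed cosets that is familiar from the
Brauer homomorphism. The only property of $A$ it uses is strong closure.

\begin{proposition}\label{prop:key}
The natural map $j\colon B(N/A)=B(N;A)\to Y$ is a mod $p$ homology equivalence.
\end{proposition}

\begin{proof}
Put $E=E(G/A)$ and $F=E(N/A)\subseteq E$. All chains and homology groups have
coefficients in $\F_p$. Consider the diagram
$$
\xymatrix@C=3.5em{
H_*(F/S)\ar[r]^{i}\ar@<-.7ex>[d]_{\pi} & H_*(E/S)\ar@<-.7ex>[d]_{\pi}\\
H_*(F/N)\ar[r]^{j}\ar@<-.7ex>[u]_{\tau} & H_*(E/G).\ar@<-.7ex>[u]_{\tau}
}
$$
The maps $\pi$ are induced by the projections. The transfer $\tau$ on the right
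is induced by the chain map
$$
[x]\longmapsto\sum_{Sg\in S\backslash G}[gx],
$$
and the one on the left by the same formula with $N$ in place of $G$. The
composite $\pi\tau$ is multiplication by $|G:S|$ or by $|N:S|$, so both maps
$\pi$ are surjective and both maps $\tau$ are injective. Clearly $j\pi=\pi i$. We
will show that $i$ is an isomorphism and that $\tau j=i\tau$. The first identity
then makes $j$ surjective, and the second makes it injective.

\emph{The map $i$ is an isomorphism.} The stabilizer in $S$ of a coset $gA$ is
$S\cap gAg^{-1}$. It lies in $A$, and so acts trivially on $N/A$. Hence there is
an $S$-map $G/A\to N/A$. Now any two $S$-maps $\varphi,\psi\colon U\to V$ induce
$S$-homotopic maps $E(U)\to E(V)$, through the simplicial homotopy
$$
(x_0,\dots,x_n)\longmapsto
(\varphi x_0,\dots,\varphi x_k,\psi x_{k+1},\dots,\psi x_n),
\qquad -1\le k\le n .
$$
So the inclusion $F\to E$ is an $S$-homotopy equivalence, and $F/S\to E/S$ is a
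homotopy equivalence.

\emph{We have $\tau j=i\tau$.} Let $x$ be a simplex of $F$. Since $A$ fixes $x$,
the simplex $[gx]$ of $E/S$ depends only on the orbit of $Sg$ under right
multiplication by $A$. Orbits with more than one element have length divisible by
$p$, and contribute zero to $\tau j[x]$. The coset $Sg$ is fixed exactly when
$gAg^{-1}\le S$, which by strong closure means $g\in N$. Therefore
$$
\tau j[x]=\sum_{Sg\in S\backslash N}[gx]=i\tau[x]. \qedhere
$$
\end{proof}

Dividing by $\OA$ makes no difference after completion.

\begin{lemma}\label{lem:frattini}
The natural homomorphism $N/A\to\Gamma$ is onto, and its kernel has order prime
to $p$. Hence $B(N/A)^\wedge_p\simeq B\Gamma^\wedge_p$.
\end{lemma}

\begin{proof}
Put $O=\OA$. The index $|AO:A|=|O:A\cap O|$ is prime to $p$, so $A$ is a Sylow
subgroup of $AO$. The preimage of $N_{\ov G}(\ov A)$ in $G$ is $N_G(AO)$, and it
equals $ON$ by the Frattini argument. This proves surjectivity. The kernel is
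$(N\cap AO)/A$, whose order divides $|AO:A|$. It is therefore mod $p$ acyclic,
and $B(N/A)\to B\Gamma$ is a mod $p$ homology equivalence.
\end{proof}

We now have equivalences $Y^\wedge_p\simeq B(N/A)^\wedge_p\simeq
B\Gamma^\wedge_p$. Let $\alpha\colon BG\to B\Gamma^\wedge_p$ be the composite of
$u$, the completion map of $Y$, and these equivalences.

\begin{theorem}\label{thm:A}
For every finite group $G$, the homotopy fiber of
$\alpha^\wedge_p\colon BG^\wedge_p\to B\Gamma^\wedge_p$ is $\CW(BG^\wedge_p)$.
\end{theorem}

\begin{proof}
Form the homotopy pushout
$$
\xymatrix{
BG\ar[r]^{u}\ar[d] & Y\ar[d]^{w}\\
BG^\wedge_p\ar[r]^{v} & W .
}
$$
Applying $\map_*(-,Z)$ gives a homotopy pullback. By
Proposition~\ref{prop:std}(4), a map out of $BG^\wedge_p$ kills $\BZ$ if and only
if its restriction to $BG$ does. So $v$ is universal, because $u$ is.

Next we show that $W$ is $p$-complete. Like $u$, the map $v$ is onto on
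fundamental groups and is a homology isomorphism for local systems of
$\Z[1/p]$-modules. Thus $\pi_1W$ is a finite $p$-group, and the universal cover
$\widetilde W$ has the $\Z[1/p]$-homology of a connected cover of $BG^\wedge_p$.
That cover is $\Z[1/p]$-acyclic by Proposition~\ref{prop:std}(2). The integral
homology groups of $\widetilde W$ are finitely generated, by the Mayer--Vietoris
sequence, so in positive degrees they are finite $p$-groups. By Serre's theorem
the homotopy groups of $W$ are finite $p$-groups, and $W$ is $p$-complete.

Finally, $w$ is a mod $p$ homology equivalence because $BG\to BG^\wedge_p$ is
one. Hence $W\simeq Y^\wedge_p\simeq B\Gamma^\wedge_p$, and $v$ corresponds to
$\alpha^\wedge_p$. In particular $W$ is $\Sigma\BZ$-null, and
Corollary~\ref{cor:rec} applies.
\end{proof}

\begin{theorem}\label{thm:B}
If $G$ is generated by elements of order $p$, then $\CW BG$ is the homotopy fiber
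of $u\colon BG\to Y$, and
$$
Y\simeq B\Gamma^\wedge_p\times\prod_{q\ne p}BG^\wedge_q .
$$
The components of $u$ are $\alpha$ and the completion maps. The first factor is
contractible if $A=S$, and all factors are contractible if $G=S$.
\end{theorem}

\begin{proof}
The surjection $u_*\colon G\to\pi_1Y$ is trivial on $A$, hence on all elements of
order $p$. So $Y$ is simply connected. It has finitely many simplices in each
degree, and $u$ is a $\Z[1/p]$-homology equivalence. Therefore its reduced
homology groups are finite, and $Y\simeq\prod_qY^\wedge_q$.

The factor at $p$ is $B\Gamma^\wedge_p$, which is $\Sigma\BZ$-null. For $q\ne p$,
the map $u$ gives $BG^\wedge_q\simeq Y^\wedge_q$. This space is simply connected
and its homotopy groups are $q$-groups, so it is $\Sigma\BZ$-null by obstruction
theory. Thus $Y$ is $\Sigma\BZ$-null, and Corollaries \ref{cor:rec}
and~\ref{cor:univ} identify the fiber of $u$.

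If $A=S$, then $\Gamma$ has order prime to $p$. If $G=S$, then $A=G$ by the
generation hypothesis, and $Y$ is a point.
\end{proof}

Theorems A and B follow. The proofs also identify the base
$\mathbf P_{\Sigma\BZ}C$ of Theorem~\ref{thm:cha}. It is $B\Gamma^\wedge_p$ for
$X=BG^\wedge_p$, and it is $Y$ for $X=BG$ under the generation hypothesis.

\begin{remark}
Our map agrees with that of \cite{FF11}. In fact $\alpha$ is, up to homotopy, the
only map $BG\to B\Gamma^\wedge_p$ whose restriction to $BN$ is induced by
$N\to\Gamma$. To see this, note that the restriction of $u$ to $BN$ is the
composite $BN\to B(N/A)\xrightarrow{j}Y$, so $\alpha$ has the stated restriction.
Any map with this restriction is null-homotopic on $BA$, and so has the form
$\beta u$. Lemma~\ref{lem:zab} for the pair $(N,A)$ determines $\beta j$, and
Proposition~\ref{prop:key} then determines $\beta$. The map of Flores and Foote is
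$$
BG\longrightarrow B\ov G^{\,\wedge}_p\xleftarrow{\ \simeq\ }
BN_{\ov G}(\ov A)^\wedge_p\longrightarrow B\Gamma^\wedge_p ,
$$
which has the required restriction because $N$ maps into $N_{\ov G}(\ov A)$.
\end{remark}

\section{Examples}

Theorem A can be applied directly in $G$, without finding $\OA$. The results of
\cite{FF09} are still what one needs in order to list the groups $\Gamma$ that can
occur; we do not reprove that list.

\subsection{Cellular completions}

The space $B(N/A)^\wedge_p$ is contractible exactly when $p$ does not divide
$|N/A|$, that is, when $A=S$. So $BG^\wedge_p$ is $\BZ$-cellular if and only if
$A=S$. This recovers the criterion of \cite{CCG} for finite groups and $\BZ$.

\subsection{Split extensions}

The following groups belong to a family considered in \cite[Section 5.2]{FF11}.
Take $p=3$ and $R=PSL_2(19)$. A Sylow $3$-subgroup $T$ of $R$ is cyclic of order
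$9$, and its subgroup $T_0$ of order $3$ has dihedral normalizer of order $18$.
Let $V$ be a finite faithful $\F_3R$-module and put $G=V\rtimes R$. This group is
generated by elements of order $3$.

The elements of order $3$ in $S=VT$ generate $VT_0$, which is strongly closed.
Hence $A=VT_0$, $N=VN_R(T_0)$ and $N/A\cong\Sigma_3$. Since $C_G(V)=V$, an element
outside $N$ induces an automorphism of $V$ that no element of $N$ induces. So $N$
does not control fusion. Nevertheless the quotient $N/A$ gives the fibration
sequence
$$
\mathbf{CW}_{B\Z/3}BG\longrightarrow BG\longrightarrow
(B\Sigma_3)^\wedge_3\times BG^\wedge_2\times BG^\wedge_5\times BG^\wedge_{19}.
$$

\end{document}
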